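# The center of the Jacobi-invariant differential operators, by leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley and Dahal proved that, for a scalar slash action of the rank $N$ Jacobi group with invertible index, the center of the algebra of invariant differential operators is the polynomial ring on the Casimir operator. We give a short proof that uses only the Poincaré–Birkhoff–Witt theorem. We filter by the number of $\mathfrak{sl}_2$ factors, so that leading coefficients lie in a Weyl algebra. The leading coefficients of a central operator commute with the squares of the Weyl generators and are therefore scalars. As complements, we recover the classification of characters and extend the theorem to all degrees and to vector-valued weights.

## 1. The theorem

The complexified Jacobi Lie algebra of degree 1 and rank $N\ge1$ has basis $E,F,H,e_r,f_r,Z_{rs}=Z_{sr}$, where $1\le r,s\le N$. Its nonzero brackets are

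$$
\begin{gathered}
[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=H,\quad [e_r,f_s]=-2Z_{rs},\\
[H,e_r]=e_r,\quad [H,f_r]=-f_r,\quad [E,f_r]=-e_r,\quad [F,e_r]=-f_r .
\end{gathered}\tag{1}
$$

We use the basis in which $H$ and the $Z_{rs}$ span the isotropy algebra of the base point of $\mathbb H\times\mathbb C^N$. It is the "tilde basis" of [CD].

Let $U$ be the enveloping algebra. *Weight* means eigenvalue of $\operatorname{ad}H$, and $U_0$ is the subalgebra of weight zero. Fix $k\in\mathbb C$ and an invertible complex symmetric $N\times N$ matrix $L$. In Helgason's description [He; BCR, §4], which is also the starting point of [CD], the algebra of differential operators invariant under the slash action $|_{k,L}$ is

$$\mathbb D=U_0/(H-k,\ Z_{rs}+\pi L_{rs}).$$

The generators of this ideal are central in $U_0$.

Write $e,f$ for the column vectors $(e_r),(f_r)$, and $Z$ for the matrix $(Z_{rs})$. In $U[(\det Z)^{-1}]$ put

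$$
x=E-\tfrac14e^{\mathsf T}Z^{-1}e,\qquad
y=F+\tfrac14f^{\mathsf T}Z^{-1}f,\qquad
h=H-\tfrac14\bigl(e^{\mathsf T}Z^{-1}f+f^{\mathsf T}Z^{-1}e\bigr),
$$

$$C=h^2+2h+4yx.$$

Since $\det Z$ becomes a nonzero scalar in $\mathbb D$, the element $C$ has an image there, which we also call $C$. This is the *Casimir operator*. The image of the Casimir element $\Omega_N=\det(Z)\bigl(C-\tfrac14N(N+4)\bigr)$ generates the same subalgebra.

**Theorem 1.** *The powers of $C$ are linearly independent in $\mathbb D$, and the following four subalgebras of $\mathbb D$ coincide:*

- (a) *the polynomial algebra $\mathbb C[C]$;*
- (b) *the image of the center of $U$;*
- (c) *the center of $\mathbb D$;*
- (d) *the centralizer of the $2N$ operators $Ef_r^2$ and $Fe_r^2$.*

### Previous results

The equality (a) = (b) = (c) is the main theorem of Conley and Dahal [CD, Theorem 4.1]. It was known earlier for $N=1$ by Bringmann, Conley and Richter [BCR], and for $N=2$ by Dahal [Da]. For $N=1$, the algebra $U_0$ was later studied by Bavula and Lu [BL].

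The proof in [CD] is the only one I know for general $N$. It has four ingredients:

1. the tensor factorization of $U[(\det Z)^{-1}]$ and the determination of the center of $U$, both taken from Conley and Raum [CR];
2. a reduction to $L=I/2\pi$ by Takagi's factorization;
3. two successive changes of basis in $\mathbb D$;
4. a copy of $\mathfrak{gl}_N$ in $\mathbb D$, whose invariants are found by applying Schur's lemma to $S^m(\mathbb C^N)\otimes S^m(\mathbb C^N)^*$ and counting dimensions.

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these four ingredients. It is one induction in the original PBW basis, for arbitrary invertible $L$. The description of (b), which is an input in [CD], comes out as a consequence, and (d) is an additional conclusion.

The construction of $C$ is not new. It is that of [CR], which builds on [Qu] and [CL], and Step 1 reproves what we need of it. Subtracting leading terms is also a classical device, familiar from the Harish-Chandra isomorphism. The new point is to give the Heisenberg generators degree zero. Their commutation relations then survive in the leading term, and they force the leading term of a central element to be a multiple of that of a power of $C$.

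Sections 3 and 4 are complements and are not used in Section 2. The first reproves the classification of characters in [CD]. The second determines the center in every degree and for vector-valued weights.

## 2. Proof of Theorem 1

### Step 1. The element $C$ is central

Let $R$ be the subalgebra of $U[(\det Z)^{-1}]$ generated by the $e_r,f_r,Z_{rs}$ and $(\det Z)^{-1}$. By (1),

$$[\tfrac14e^{\mathsf T}Z^{-1}e,\ f_s]=-e_s=[E,f_s],\qquad
[\tfrac14f^{\mathsf T}Z^{-1}f,\ e_s]=f_s=-[F,e_s].$$

Clearly $[x,e_s]=[y,f_s]=0$ as well, so $x$ and $y$ commute with $R$. Since $E-x$ and $H-h$ lie in $R$, we get

$$[x,y]=[E,y]=h,\qquad [h,x]=[H,x]=2x,\qquad [h,y]=[H,y]=-2y.$$

Thus $x,h,y$ is an $\mathfrak{sl}_2$-triple commuting with $R$. Its Casimir element $C$ commutes with $x,y,h$ and $R$, and hence with $U$.

So $\det(Z)^2C$ lies in the center of $U$, and its image in $\mathbb D$ is a nonzero multiple of $C$. This gives

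$$\text{(a)}\subseteq\text{(b)}\subseteq\text{(c)}\subseteq\text{(d)}.$$

### Step 2. Leading terms

Let $A=U/(Z_{rs}+\pi L_{rs})$, and let $W\subset A$ be the subalgebra generated by the $e_r$ and $f_r$. It is a Weyl algebra, with $[e_r,f_s]=2\pi L_{rs}$.

By the PBW theorem, $W$ has basis $f^\alpha e^\beta$ with $\alpha,\beta\in\mathbb N^N$, and each element of $A$ is uniquely a sum $\sum F^aE^bw_{abc}(H-k)^c$ with $w_{abc}\in W$. We obtain $\mathbb D$ by taking the weight zero part and discarding the terms with $c>0$. So each $D\in\mathbb D$ has a unique expression

$$D=\sum_{a,b}F^aE^b\,w_{ab},\qquad w_{ab}\in W\text{ of weight }2(a-b).\tag{2}$$

Define the *height* of $D$ to be the largest $a+b$ with $w_{ab}\ne0$, and give $0$ height $-\infty$.

Call $E,F,H$ the *capital* letters. By (1), exchanging a capital with an adjacent letter changes a word by a multiple of a word with one capital fewer. Also, an $H$ at the right end of a word of weight zero may be replaced by $k$. By induction, a word of weight zero with $d$ capitals has height at most $d$, and modulo terms of height less than $d$ its capitals can be moved anywhere. In particular, for terms as in (2),

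$$(F^aE^bw)(F^{a'}E^{b'}w')=F^{a+a'}E^{b+b'}\,ww'+(\text{height}<a+b+a'+b').\tag{3}$$

Now $C$ equals $H^2+2H+4FE$ plus words with at most one capital, and $H=k$ in $\mathbb D$. So $C=4FE+(\text{height}<2)$, and (3) gives

$$C^j=4^jF^jE^j+(\text{height}<2j).\tag{4}$$

The powers of $C$ are therefore linearly independent.

### Step 3. An element $w\in W$ commuting with all $e_r^2$ and $f_r^2$ is a scalar

Let $g$ be one of the $e_r,f_r$, and put $z=[g,w]$. Then $gz+zg=[g^2,w]=0$. In $W$, the parts of top degree in $e,f$ multiply as commutative polynomials. If $z\neq0$, the top part of $gz+zg$ would be $2g$ times that of $z$, which is nonzero. Hence $z=0$, and $w$ commutes with all $e_r$ and $f_r$.

Commutation with the entries of $(2\pi L)^{-1}e$ and $-(2\pi L)^{-1}f$ acts on the basis $f^\alpha e^\beta$ as $\partial/\partial f_r$ and $\partial/\partial e_r$. All these derivatives kill $w$, so $w$ is a scalar.

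### Step 4. The inclusion (d) $\subseteq$ (a)

Let $D\ne0$ lie in (d) and have height $d$. By (3),

$$
\begin{aligned}
0=[D,Ef_r^2]&=\sum_{a+b=d}F^aE^{b+1}\,[w_{ab},f_r^2]+(\text{height}\le d),\\
0=[D,Fe_r^2]&=\sum_{a+b=d}F^{a+1}E^{b}\,[w_{ab},e_r^2]+(\text{height}\le d).
\end{aligned}
$$

By the uniqueness of (2), each $w_{ab}$ with $a+b=d$ commutes with all $e_r^2$ and $f_r^2$. By Step 3 it is a scalar. Its weight is $2(a-b)$, so it vanishes unless $a=b$.

Thus $d=2j$ and $D=cF^jE^j+(\text{height}<d)$ for some $c\in\mathbb C$. The operator $D-4^{-j}c\,C^j$ also lies in (d), and by (4) it has smaller height. By induction on the height, $D\in\mathbb C[C]$. ∎

*Remark on conventions.* In [CD], the formula for $\Omega_N$ is written in a real basis. That basis also satisfies (1), and it spans the same $\mathfrak{sl}_2$ and the same Heisenberg algebra. The proof covers that element without change: Step 1 uses only (1), and (4) still holds because $H^2+2H+4FE$ does not depend on the choice of standard basis of $\mathfrak{sl}_2$.

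## 3. Complement: the characters

Conley and Dahal also classify the characters $\mathbb D\to\mathbb C$ [CD, Theorem 5.4 and Corollary 6.7]. For $N=1$ they deduce the answer from a classification of the irreducible admissible modules. The equations (6) below are essentially theirs. We show that they decide the question directly, in every rank.

Put $\partial=(2\pi L)^{-1}e$, so that $[\partial_r,f_s]=\delta_{rs}$. In $\mathbb D$ put $t_r=f_r\partial_r$, $u=yx$ and $v=xy$. Then

$$v-u=h=k+\tfrac N2+t_1+\dots+t_N.$$

**Theorem 2** (Conley–Dahal). *A character of $\mathbb D$ is determined by its values on $u,t_1,\dots,t_N$.*

*For $N>1$ there are exactly two characters. One has $u=0$ and all $t_r=0$. The other has $v=0$ and all $t_r=-1$.*

*For $N=1$ the characters are given by*

$$u=0,\ t_1\in\{0,1\};\qquad v=0,\ t_1\in\{-1,-2\};\qquad u=v=0,\ t_1=-k-\tfrac12.$$

*There are five of them unless $k\in\{\pm\frac12,\pm\frac32\}$, when there are four.*

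*Proof.* The leading terms of $y$ and $x$ are $F$ and $E$. So, by Step 2, the monomials $y^ax^bf^\alpha\partial^\beta$ of weight zero form a basis of $\mathbb D$. They are joint eigenvectors of the $\operatorname{ad}t_r$, with eigenvalue $\gamma=\alpha-\beta\in\mathbb Z^N$. This gives a grading $\mathbb D=\bigoplus_\gamma\mathbb D_\gamma$. The weight condition reads $\sum_r\gamma_r=2(b-a)$.

Each nonzero $\mathbb D_\gamma$ contains exactly one basis monomial $m_\gamma$ with $ab=0$ and all $\alpha_r\beta_r=0$. The basis monomials of $\mathbb D_\gamma$ are then $y^{a+j}x^{b+j}f^{\alpha+\mu}\partial^{\beta+\mu}$, for $j\in\mathbb N$ and $\mu\in\mathbb N^N$. Order terms first by height and then by degree in $f,\partial$. The monomial just written is the leading term of both $u^jt^\mu m_\gamma$ and $m_\gamma u^jt^\mu$. Hence $\mathbb D_0$ is the polynomial ring $P=\mathbb C[u,t_1,\dots,t_N]$, and $\mathbb D_\gamma=Pm_\gamma=m_\gamma P$.

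A character kills commutators, so it kills $\mathbb D_\gamma$ for $\gamma\ne0$. Conversely, a character of $P$, extended by zero, is multiplicative exactly when it kills $\mathbb D_\gamma\mathbb D_{-\gamma}$ for all $\gamma\neq0$. So the characters of $\mathbb D$ are the common zeros of the polynomials $m_\gamma m_{-\gamma}\in P$ with $\gamma\neq0$.

The monomial $m_{-\gamma}$ comes from $m_\gamma$ by the exchanges $x\leftrightarrow y$ and $f_r\leftrightarrow\partial_r$. Thus $m_\gamma m_{-\gamma}$ is a product with one factor for each distinct letter of $m_\gamma$, taken from the following list with $j\ge1$:

$$
\begin{aligned}
y^jx^j&\in uP,& f_r^j\partial_r^j&=t_r(t_r-1)\cdots(t_r-j+1),\\
x^jy^j&\in vP,& \partial_r^jf_r^j&=(t_r+1)\cdots(t_r+j).
\end{aligned}\tag{5}
$$

The two inclusions follow by induction from $4yx=C-h(h+2)$ and $4xy=C-h(h-2)$. Taking $m_\gamma=xf_r^2$, $y\partial_r^2$ and $f_r\partial_s$ gives the equations

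$$v\,t_r(t_r-1)=0,\qquad u\,(t_r+1)(t_r+2)=0,\qquad t_r(t_s+1)=0\quad(r\ne s).\tag{6}$$

If $N=1$, each $m_\gamma$ is $x^jf_1^{2j}$ or $y^j\partial_1^{2j}$. By (5), the first two equations in (6) then imply all the others. Their solutions are the ones listed.

If $N>1$, the third family in (6) forces the $t_r$ to have a common value, either $0$ or $-1$. The first two equations then force $u=0$ or $v=0$, respectively. Both points are zeros of every $m_\gamma m_{-\gamma}$, by (5). Indeed, a nonconstant monomial of weight zero contains a letter of negative weight ($y$ or some $f_r$) and a letter of positive weight ($x$ or some $\partial_r$). ∎

## 4. Complement: all degrees and vector-valued weights

The corresponding centers in degree $n$ appear in Yang's discussion of Maass–Jacobi forms [Ya, §7]. I know of no earlier determination of them for $n>1$.

Let $(Q,\omega)$ be a complex symplectic space of dimension $2n$, and let $\mathfrak s=\mathfrak{sp}(Q)$. The Jacobi Lie algebra of degree $n$ and rank $N\geq1$ is spanned by $\mathfrak s$, by $N$ copies $\{q_r:q\in Q\}$ of the module $Q$, and by central elements $Z_{rs}=Z_{sr}$, with $[q_r,q'_s]=\omega(q,q')Z_{rs}$. Define $U,R,A,W$ as before, with $L$ invertible.

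Fix a symplectic basis of $Q$. Write $\mathfrak s=\mathfrak k\oplus\mathfrak p$ for the decomposition into block diagonal and block off-diagonal matrices, so that $\mathfrak k$ is the Lie algebra of $K=\mathrm{GL}_n(\mathbb C)$. Let $(\rho,V)$ be a finite-dimensional irreducible representation of $\mathfrak k$. The action on $\operatorname{End}V$ integrates to $K$. The algebra of invariant differential operators is

$$\mathbb D_\rho=(A\otimes\operatorname{End}V)^K/J^K,$$

where $J$ is the left ideal generated by the elements $X\otimes1+1\otimes\rho(X)$ with $X\in\mathfrak k$.

**Theorem 3.** *The center of $\mathbb D_\rho$ is the image of the center of $U$. It is isomorphic to the center of $U(\mathfrak s)$, and so is a polynomial algebra in $n$ variables.*

Identify $\mathfrak s$ and $\mathfrak p$ with their duals by the Killing form. For $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ put $p_\Lambda=\left(\begin{smallmatrix}0&\Lambda\\ \Lambda&0\end{smallmatrix}\right)\in\mathfrak p$. Call $p_\Lambda$ *regular* if the $\lambda_i^2$ are distinct and nonzero. Its stabilizer in $K$ is then the group $M$ of diagonal sign matrices. We use two classical facts.

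- **(Kostant–Rallis [KR].)** The $K$-orbits of the regular $p_\Lambda$ are closed, and their union is dense in $\mathfrak p$.
- **(Chevalley; see [KR].)** Both $\mathbb C[\mathfrak s]^{\mathfrak s}$ and $\mathbb C[\mathfrak p]^K$ restrict isomorphically onto the symmetric polynomials in the $\lambda_i^2$. Hence restriction $\mathbb C[\mathfrak s]^{\mathfrak s}\to\mathbb C[\mathfrak p]^K$ is bijective.

*Proof.* Choose bases $(q^i)$ and $(\check q^i)$ of $Q$ with $\omega(\check q^i,q^j)=\delta_{ij}$. View each $q\in Q$ as the column vector $(q_r)$, and put

$$\nu(X)=X-\tfrac12\sum_i(Xq^i)^{\mathsf T}Z^{-1}\check q^i\qquad(X\in\mathfrak s).$$

The bracket of the sum with $q_s$ is $2(Xq)_s$, so $\nu(X)$ commutes with $R$. Since $\sum_i q^i\otimes\check q^i$ is $\mathfrak s$-invariant, we have $[\nu X,\nu Y]=[X,\nu Y]=\nu[X,Y]$. As in Step 1, $\nu$ therefore induces a homomorphism from the center of $U(\mathfrak s)$ into the image in $\mathbb D_\rho$ of the center of $U$. It suffices to show that this is a bijection onto the center of $\mathbb D_\rho$.

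Filter by the number of letters from $\mathfrak s$. By PBW and the reductivity of $K$,

$$\operatorname{gr}\mathbb D_\rho=(\mathbb C[\mathfrak p]\otimes B)^K,\qquad B=W\otimes\operatorname{End}V.$$

This is the algebra of equivariant polynomial maps $\mathfrak p\to B$, with pointwise product. Evaluation at a regular $p_\Lambda$ maps it onto $B^M$, because the orbit is closed and $K$ is reductive.

We claim that the center of $B^M$ is $\mathbb C$. The group $M$ acts by signs on the generators of $W$ coming from the symplectic basis, so their squares lie in $B^M$. By Step 3, applied to each matrix entry, a central element has the form $1\otimes T$. Every character of $M$ occurs on some product $w$ of these generators. So for each $M$-eigenvector $T'\in\operatorname{End}V$ there is $w\neq0$ with $w\otimes T'\in B^M$, and therefore $[T,T']=0$. These $T'$ span $\operatorname{End}V$, so $T$ is a scalar.

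The leading term of a central $D\in\mathbb D_\rho$ is thus scalar-valued on a dense set, so it lies in $\mathbb C[\mathfrak p]^K$. On the other hand, let $z\ne0$ be central in $U(\mathfrak s)$. The restriction of its symbol to $\mathfrak p$ is nonzero by Chevalley's theorem, and so it is the leading term of $\nu(z)$. This proves injectivity. By Chevalley's theorem and symmetrization, we can choose $z$ so that $\nu(z)$ and $D$ have the same leading term. Subtracting and inducting as in Step 4 proves surjectivity. ∎
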